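# A short proof of the Wasserstein asymptotics for Brownian motion on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariani and Trevisan proved that the rescaled transport cost of Brownian interlacements converges, and that its limit bounds the corresponding cost for Brownian motion on the flat torus. We give a short, self-contained proof of both results for their full range of dimensions and exponents. It rests on a Feynman–Kac identity and one transport inequality. A separate final section shows that the torus bound is an equality, as they conjectured.

## 1. Introduction

Fix $d\ge3$ and $p>0$. For finite measures of equal mass on $\mathbb R^d$ or on a flat torus, let $W(\mu,\nu)$ be the infimum of $\int \operatorname{dist}(x,y)^p\,d\pi$ over couplings $\pi$. No root is taken. Put
$$W_A(\mu)=W\Big(\mu|_A,\ \frac{\mu(A)}{|A|}1_A\,dx\Big).$$

Brownian motion has generator $\frac12\Delta$, heat kernel $p_t$ and Green function $G(x)=\int_0^\infty p_t(x)\,dt=c_d|x|^{2-d}$. For a bounded open set $U$, let $e_U$ be the equilibrium measure of $\overline U$. It satisfies $G*e_U=1$ on $U$, and its mass is $\operatorname{Cap}U$.

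Set
$$s=\min(p,1),\qquad q=\max(p,1),\qquad \beta=(d-2)/2,$$
so that $p=sq$. **We assume throughout that $s<\beta$.** This says exactly that $d\in\{3,4\}$ and $p<(d-2)/2$, or that $d\ge5$.

**Theorem 1** (Mariani–Trevisan). *There is a constant $c=c(d,p)\in(0,\infty)$ with the following properties.*

*(a) Let $\Omega\subset\mathbb R^d$ be a bounded connected open set with Lipschitz boundary. Let $B^1,B^2,\dots$ be independent Brownian motions with initial law $e_\Omega/\operatorname{Cap}\Omega$. Then*
$$\lim_{n\to\infty}\frac{\mathbb E\,W_\Omega\big(\sum_{i=1}^n\int_0^\infty\delta_{B^i_t}\,dt\big)}{(n/\operatorname{Cap}\Omega)^{1-p/(d-2)}}=c\,|\Omega|.$$

*(b) For a stationary Brownian motion $B$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$,*
$$\limsup_{T\to\infty}\frac{\mathbb E\,W_{\mathbb T^d}\big(\int_0^T\delta_{B_t}\,dt\big)}{T^{1-p/(d-2)}}\le c.$$

These are Theorems 1.1 and 1.2 of [MT], where $\Omega$ is required to be a cube or to have $C^2$ boundary.

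### Previous work

The order of magnitude in (b) was studied in [WZ] and determined for $p\ge1$ in [HMT]. The only proof of Theorem 1 that I know is the original one.

For (a), it follows the random matching literature [BB, GT]. It uses an induction over rectangles, Whitney decompositions, and gradient bounds for Neumann Green functions.

For (b), it compares the path with interlacements on balls of radius $T^{-\gamma}$. The comparison has twelve steps and four exponents to tune. It needs asymptotics for hitting times and hitting distributions, bounds on repeated visits, a decoupling in time and a rotation coupling. A multilinear Fourier estimate then handles the larger scales.

### What is new

The proof in Sections 2–4 uses none of these tools. It is based on three observations.

1. After rescaling to unit density, transport between cells of size $L$ costs $O(L^{q(s-\beta)})$ per unit volume, uniformly in the size of the system. We can therefore **keep $L$ fixed while $T\to\infty$**. Convergence in law on a fixed cube suffices, with no rate and no coupling.
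2. One Feynman–Kac identity gives both this convergence and all the fluctuation bounds.
3. One inequality for partitions (Proposition 6) gives the existence of $c$, both bounds for general domains, and the torus bound.

Section 5 is a supplement, not used for Theorem 1. It proves the following conjecture from [MT].

**Theorem 2.** *The limit in Theorem 1(b) exists and equals $c$.*

This question is also listed as open in [HGT]. That paper shows, for $p=2$ and $d\ge5$, that $c$ is unchanged if the boundary of the cube may absorb and supply mass. For all $p\ge1$, [HW] identifies this relaxed constant with the cost of the best stationary coupling, but leaves its equality with the unrelaxed constant open.

Several ingredients are borrowed. Formula (4) is Sznitman's [S, Proposition 2.6]. Lemma 4 is a Brownian counterpart of Windisch's local limit theorem [W]. Lemma 5 combines the interpolation argument of Peyre [P] with a dyadic expansion in the spirit of [NB]. Obtaining the lower bound in (a) from the complement of $\Omega$ is an idea of [BB], and the de-Poissonization follows [GT, MT]. All of these are proved below.

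### Standard facts

Besides basic stochastic calculus, the proof of Theorem 1 uses the following textbook results.

* **Transport** [V]. The cost $W$ is subadditive and 1-homogeneous in the pair $(\mu,\nu)$, and $W^{1/q}$ satisfies the triangle inequality. On a compact set, $W$ is weakly continuous. Also $W_A(\mu)\le(\operatorname{diam}A)^p\mu(A)$.
* **Kantorovich–Rubinstein duality** [V]. For $p\le1$, $W(\mu,\nu)$ is the supremum of $\int\phi\,d(\mu-\nu)$ over all $\phi$ with $|\phi(x)-\phi(y)|\le|x-y|^p$.
* **The Benamou–Brenier inequality** [AGS, Theorem 8.3.1]. Let $p>1$. If a weakly continuous curve of measures, supported in a bounded set, solves $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$ in $\mathbb R^d$, then $W(\rho_0,\rho_1)^{1/p}\le\int_0^1\|v_t\|_{L^p(\rho_t)}\,dt$.
* **Sobolev spaces.** The Poincaré inequality and the Sobolev extension theorem hold on bounded connected Lipschitz domains.
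* **Random measures** [K, Chapters 12 and 16]. Write $\mu(f)=\int f\,d\mu$. Random measures with mean $dx$ form a tight family for the vague topology. The law of $\mu$ is determined by $\mathbb Ee^{\mu(f)}$ for $f\in C_c$, $f\le0$. Small multiples of each $f$ suffice, because $t\mapsto\mathbb Ee^{t\mu(f)}$ is analytic on $(0,\infty)$.

Write $Q_L=(0,L)^d$. Constants $C$ may depend on $d$, $p$ and the fixed domains, but never on the scales $N,L,r$. Brownian motion almost surely spends no time in a given null set, so partitions are understood up to null sets.

## 2. The occupation measures

For real $N\ge1$, let $B$ be a stationary Brownian motion on $\mathbb T_N=\mathbb R^d/N\mathbb Z^d$, and put
$$\mu_N=\int_0^{N^d}\delta_{B_t}\,dt.$$
This random measure is stationary and has mean $dx$. By Brownian scaling, the ratio in Theorem 1(b) equals $N^{-d}\,\mathbb EW_{\mathbb T_N}(\mu_N)$ when $T=N^{d-2}$.

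Let $p_t^N$ be the periodized heat kernel. The mean-zero Green function $G_N=\int_0^\infty(p^N_t-N^{-d})\,dt$ satisfies
$$|G_N(x)-G(x)|\le CN^{2-d},\quad\text{hence}\quad |G_N(x)|\le C|x|^{2-d},\qquad x\in[-N/2,N/2]^d.\tag{1}$$
Indeed, by scaling we may take $N=1$. On this cube, $p^1_t-1-p_t$ is bounded for $t\le1$ and is $O(t^{-d/2})$ for $t\ge1$.

Let $\Gamma$ be either $G$ on $\mathbb R^d$ or $G_N$ on $\mathbb T_N$. For a bounded Borel function $f$ with bounded support, put $\delta(f)=2\,\||\Gamma|*|f|\|_\infty$. Splitting the convolution at distance $r$ gives
$$\delta(f)\le C_0r^2\|f\|_\infty\qquad\text{if }|\{f\ne0\}|\le r^d,\tag{2}$$
where $C_0=C_0(d)$.

Call $f$ *small* if $\delta(f)\le\frac12$. In that case $u\mapsto\Gamma*(fu)$ has norm at most $\delta(f)/2\le\frac14$ on bounded functions. Its Neumann series gives a function $h$ with
$$h=1+\Gamma*(fh),\qquad\|h-1\|_\infty\le\delta(f).\tag{3}$$
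We write $m=\int fh\,dx$.

**Interlacements.** Let $U$ be bounded and open. Take a Poisson number, with mean $\operatorname{Cap}U$, of independent Brownian motions with initial law $e_U/\operatorname{Cap}U$. Let $\mathcal I$ be their total occupation measure, restricted to $U$.

Suppose $f$ is small and vanishes outside $U$. By the Markov property, the $k$-th term of the Neumann series is $\mathbb E_x(\int_0^\infty f(B_t)\,dt)^k/k!$. Hence $h(x)=\mathbb E_x\exp\int_0^\infty f(B_t)\,dt$, and
$$\log\mathbb Ee^{\mathcal I(f)}=\int(h-1)\,de_U=\int fh\,(G*e_U)\,dx=m.\tag{4}$$
The right side does not depend on $U$. So these laws are consistent and define a random measure $\mathcal I$ on $\mathbb R^d$, the interlacement occupation measure of intensity one. By (4), its mean is $dx$ and its law is invariant under translations and reflections.

**The torus.** For bounded Borel $u$ on $\mathbb T_N$ with average $\bar u$, we have $G_N*u(x)=\int_0^\infty\mathbb E_x[u(B_t)-\bar u]\,dt$. By the Markov property,
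$$G_N*u(B_t)+\int_0^t(u(B_\tau)-\bar u)\,d\tau$$
is a continuous martingale.

Take $u=fh$ with $f$ small, and set $V=f-mN^{-d}/h$. Then $h(B_t)+\int_0^t(Vh)(B_\tau)\,d\tau$ is a martingale. Since $V$ is bounded, the product rule shows that $h(B_t)\exp\int_0^tV(B_\tau)\,d\tau$ is one too. Its expectation is $\mathbb Eh(B_0)=1$. At time $N^d$ this reads
$$\mathbb E\Big[h(B_{N^d})\,e^{\mu_N(f)-mY}\Big]=1,\qquad Y=N^{-d}\int_0^{N^d}\frac{dt}{h(B_t)}.\tag{5}$$

**Lemma 3** (fluctuations). *Let $\mu$ be $\mathcal I$ on $\mathbb R^d$ or $\mu_N$ on $\mathbb T_N$. Let $g$ be Borel with bounded support, $|g|\le1$ and $|\{g\neq0\}|\le r^d$, where $r\ge1$. Then for every $a\in[1,\infty)$,*
$$\Big\|\mu(g)-\int g\,\Big\|_{L^a(\mathbb P)}\le C_a\,r^{d-\beta}.$$

*Proof.* Let $f$ be small and $\delta=\delta(f)$. By (3),
$$h\ge\tfrac12,\qquad\Big|m-\int f\Big|\le\delta\|f\|_1,\qquad|Y-1|\le2\delta.$$
Hence $|mY-\int f|\le4\delta\|f\|_1$, and (4) or (5) gives
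$$\mathbb Ee^{\mu(f)-\int f}\le2e^{4\delta\|f\|_1}.$$
Take $f=\pm r^{\beta-d}g/(2C_0)$. By (2), $\delta\le r^{-\beta}/2$, so $f$ is small. Also $\|f\|_1\le r^\beta/(2C_0)$. Thus the right side is at most $2e^{1/C_0}$ for both signs, which bounds all moments. ∎

**Lemma 4** (local limit). *As $N\to\infty$, the periodic extension of $\mu_N$ converges in law to $\mathcal I$ for the vague topology. Moreover, for fixed $L\ge1$,*
$$L^{-d}\,\mathbb EW_{Q_L}(\mu_N)\longrightarrow a_L:=L^{-d}\,\mathbb EW_{Q_L}(\mathcal I).$$

*Proof.* Fix $f\in C_c(\mathbb R^d)$ with $f\le0$. For large $N$, view it also as a function on $\mathbb T_N$. After multiplying $f$ by a small constant, (2) shows that it is small for $G$ and for all these $G_N$. Write $h,m$ and $h_N,m_N$ for the corresponding objects.

On the support of $f$,
$$h_N-h=G*\big(f(h_N-h)\big)+(G_N-G)*(fh_N).$$
By (1), taking suprema over this support gives
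$$\sup|h_N-h|\le\tfrac14\sup|h_N-h|+CN^{2-d}\|f\|_1.$$
So $m_N\to m$. Since $B_t$ is uniformly distributed, (1) also gives
$$\mathbb E|h_N(B_t)-1|\le N^{-d}\|G_N\|_1\|fh_N\|_1\le CN^{2-d}\|f\|_1.$$
Hence $h_N(B_{N^d})\to1$ and $Y\to1$ in probability. All factors in (5) are uniformly bounded, because $f\le0$. Therefore $\mathbb Ee^{\mu_N(f)}\to e^m=\mathbb Ee^{\mathcal I(f)}$. With tightness, this proves convergence in law.

The functional $W_{Q_L}$ is continuous at measures that do not charge $\partial Q_L$. Moreover $W_{Q_L}(\mu_N)\le CL^p\mu_N(Q_L)$, which is bounded in $L^2(\mathbb P)$ by Lemma 3. So the expectations converge. ∎

## 3. The transport inequality

Let $D$ be a bounded connected open set with Lipschitz boundary, and let $ND$ be its dilation by $N$. For $k\ge0$, let $\mathcal R_k$ be the standard grid of cubes of side $r_k=2^{-k}N$. Write $\langle\xi\rangle_R$ for the average of $\xi$ over $R$. Let $[\xi]_k$ be the function equal to $\langle\xi\rangle_R$ on each $R\in\mathcal R_k$.

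**Lemma 5.** *Let $\rho\ge0$ be a bounded density on $ND$, and put $\xi=(\rho-1)1_{ND}$. Then*
$$W_{ND}(\rho)^{1/q}\le C\sum_{k\ge0}r_k^s\,\|[\xi]_k\|_{L^q(\mathbb R^d)}.$$

*Proof.* Both sides scale in the same way, so take $N=1$. Let $S$ be the sum and let $\kappa$ be the average of $\rho$ on $D$. We have $|\kappa-1||D|=|\int[\xi]_0|\le CS$. If $\kappa<\frac12$, then $S\ge1/C$ and $W_D(\rho)\le C$, and we are done.

Assume $\kappa\ge\frac12$, and let $q'$ be the exponent conjugate to $q$. We claim that $W_D(\rho)^{1/q}\le C\sup_\phi\int\phi\,\xi$, where $\phi$ ranges over functions on $\mathbb R^d$ with
$$\|\phi\|_{q'}\le C,\qquad\|\phi-[\phi]_k\|_{q'}\le C2^{-ks}\quad(k\ge0).\tag{6}$$
Note that $\int_D\phi(\rho-\kappa)=\int\phi\,\xi$ whenever $\int_D\phi=0$.

For $p\le1$, use Kantorovich–Rubinstein duality. Normalize the test function to have mean zero on $D$, and truncate it at $\pm(\operatorname{diam}D)^p$. The truncation does not change it on $D$, and (6) holds with $q'=\infty$.

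For $p>1$, let
$$H=\sup\Big\{\int\phi\,\xi:\ \phi\in W^{1,p'}(D),\ \int_D\phi=0,\ \|\nabla\phi\|_{L^{p'}(D)}\le1\Big\}.$$
By the Hahn–Banach theorem there is $j\in L^p(D;\mathbb R^d)$ with $\|j\|_p\le H$ and
$$\int_Dj\cdot\nabla\phi=\int_D\phi(\kappa-\rho)\qquad\text{for all }\phi\in W^{1,p'}(D).$$
The curve $\rho_t=((1-t)\rho+t\kappa)1_D$ then solves the continuity equation with velocity $j/\rho_t$. Since $\rho_t\ge t/2$ on $D$, the Benamou–Brenier inequality gives
$$W_D(\rho)^{1/p}\le H\int_0^1(t/2)^{-1/p'}dt\le2pH.$$
By the Poincaré inequality and the extension theorem, each $\phi$ in the definition of $H$ extends to $\mathbb R^d$ with $W^{1,p'}$ norm at most $C$. The Poincaré inequality on the grid cubes now gives (6). This proves the claim.

Finally, for $\phi$ satisfying (6), telescoping and Hölder's inequality give
$$\int\phi\,\xi=\lim_{k\to\infty}\int[\phi]_k\,\xi=\int\phi\,[\xi]_0+\sum_{k\ge1}\int(\phi-[\phi]_{k-1})\,[\xi]_k\le CS.\qquad∎$$

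The cubes of $\mathcal R_k$ that meet $ND$ have total volume at most $CN^d$. So for random $\rho$, Lemma 5 and Minkowski's inequality give
$$\big(N^{-d}\,\mathbb EW_{ND}(\rho)\big)^{1/q}\le C\,\Sigma(\xi),\qquad\Sigma(\xi):=\sum_{k\ge0}r_k^s\max_{R\in\mathcal R_k}\|\langle\xi\rangle_R\|_{L^q(\mathbb P)}.\tag{7}$$

**Proposition 6.** *Let $\mu=\mathcal I$, or let $\mu=\mu_N$ and $D=Q_1$. Let $L\ge1$ and $\gamma>0$. Let $\mathcal A$ be a finite deterministic partition of $ND$ into Borel cells with*
$$\operatorname{diam}A\ge L,\qquad|A|\ge\gamma(\operatorname{diam}A)^d.$$
*Then, with $C=C(d,p,D,\gamma)$,*
$$\big(N^{-d}\,\mathbb EW_{ND}(\mu)\big)^{1/q}\le\Big(N^{-d}\sum_{A\in\mathcal A}\mathbb EW_A(\mu)\Big)^{1/q}+CL^{s-\beta}.$$

*Proof.* Let $\rho=\sum_A\frac{\mu(A)}{|A|}1_A$. Subadditivity gives $W(\mu|_{ND},\rho)\le\sum_AW_A(\mu)$. By the triangle inequality, Minkowski's inequality and (7), it remains to show that $\Sigma(\xi)\le CL^{s-\beta}$ for $\xi=(\rho-1)1_{ND}$.

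For a cube $R$ of side $r$,
$$\int_R\xi=\sum_A\frac{|A\cap R|}{|A|}\big(\mu(A)-|A|\big).$$
We bound this in $L^q(\mathbb P)$ using Lemma 3.

* Cells of diameter at most $r$ exist only if $r\ge L$. Together they contribute $\mu(g)-\int g$, where $0\le g\le1$ and $g$ vanishes outside the concentric cube of side $3r$. This has norm at most $Cr^{d-\beta}$.
* Any other cell has diameter at least $\max(r,L)$. Its term has norm at most $C|A\cap R|(\operatorname{diam}A)^{-\beta}\le C|A\cap R|\max(r,L)^{-\beta}$.

Thus $\|\langle\xi\rangle_R\|_{L^q(\mathbb P)}\le C\max(r,L)^{-\beta}$. Since $0<s<\beta$,
$$\Sigma(\xi)\le C\sum_{r_k\ge L}r_k^{s-\beta}+CL^{-\beta}\sum_{r_k<L}r_k^s\le CL^{s-\beta}.\tag{8}$$
This completes the proof. ∎

## 4. Proof of Theorem 1

Write $w_N(D)=N^{-d}\,\mathbb EW_{ND}(\mathcal I)$, so that $a_N=w_N(Q_1)$.

**Step 1: a partition.** Let $U$ be a bounded open set with Lipschitz boundary, not necessarily connected. Fix $L\ge1$. Call a cube of the grid of side $L$ *inner* if it lies in $NU$. For large $N$, the interior cone condition shows that every point of $NU$ is within distance $CL$ of an inner cube. Attach each remaining point of $NU$ to a nearest inner cube, breaking ties in a fixed order.

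This gives a partition $\mathcal A(U)$ of $NU$. Each cell contains a cube of side $L$ and has diameter at most $CL$. So the cells satisfy the conditions of Proposition 6, with $\gamma$ depending only on $U$.

The cells that are not grid cubes lie within distance $CL$ of $\partial(NU)$. As $N\to\infty$, their total volume is $o(N^d)$. So is their total expected cost, since $\mathbb EW_A(\mu)\le CL^p|A|$. For the cubes we use stationarity and, on the torus, Lemma 4. We obtain
$$\limsup_{N\to\infty}N^{-d}\sum_{A\in\mathcal A(U)}\mathbb EW_A(\mu)\le a_L|U|,\tag{9}$$
both for $\mu=\mathcal I$ and for $\mu=\mu_N$ with $U=Q_1$.

**Step 2: the constant.** Proposition 6 and (9) give, for every bounded connected Lipschitz domain $D$ and every $L\ge1$,
$$\limsup_{N\to\infty}w_N(D)^{1/q}\le(a_L|D|)^{1/q}+CL^{s-\beta}.\tag{10}$$
Take $D=Q_1$. The choice $L=1$ shows that $\limsup a_N<\infty$. Letting $L\to\infty$ shows that $\limsup a_N\le\liminf a_L$. Hence
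$$c:=\lim_{L\to\infty}a_L$$
exists and is finite.

To see that $c>0$, let $O$ be the open unit ball and let $J=\{x\in Q_L:\mathcal I(x+O)=0\}$. With probability $e^{-\operatorname{Cap}O}$, the construction of $\mathcal I$ on $x+O$ uses no paths. So $\mathbb E|J|\ge e^{-\operatorname{Cap}O}L^d$. Mass delivered to $J$ travels distance at least one. With $\kappa=\mathcal I(Q_L)/L^d$, it follows that
$$W_{Q_L}(\mathcal I)\ge\kappa|J|\ge|J|-L^d|\kappa-1|.$$
By Lemma 3, $\mathbb E|\kappa-1|\to0$. Hence $c\ge e^{-\operatorname{Cap}O}>0$.

**Step 3: the torus.** The flat distance is at most the Euclidean distance on $Q_N$, so $W_{\mathbb T_N}(\mu_N)\le W_{Q_N}(\mu_N)$. Proposition 6 and (9) give
$$\limsup_{N\to\infty}\big(N^{-d}\,\mathbb EW_{\mathbb T_N}(\mu_N)\big)^{1/q}\le a_L^{1/q}+CL^{s-\beta}.$$
Letting $L\to\infty$ proves (b).

**Step 4: general domains.** By (10), $\limsup w_N(\Omega)\le c|\Omega|$. For the reverse bound, take an open cube $D\supset\overline\Omega$. By stationarity, $w_N(D)\to c|D|$.

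Partition $ND$ into the single cell $N\Omega$ and the cells of $\mathcal A(D\setminus\overline\Omega)$. For large $N$, Proposition 6 applies with $\gamma$ independent of $N$ and $L$. With (9), it gives
$$(c|D|)^{1/q}\le\Big(\liminf_{N\to\infty}w_N(\Omega)+a_L(|D|-|\Omega|)\Big)^{1/q}+CL^{s-\beta}.$$
Letting $L\to\infty$, we conclude that $w_N(\Omega)\to c|\Omega|$.

**Step 5: a fixed number of paths.** Let $F(n)$ be the numerator in (a). Put $b(n)=F(n)/n$ and $\alpha=p/(d-2)$. The mean of $n+1$ measures is the average of the $n+1$ means obtained by leaving one out. Since $W_\Omega$ is subadditive and homogeneous, $b(n+1)\le b(n)\le b(1)<\infty$.

Let $M_\lambda$ be Poisson with mean $\lambda=N^{d-2}\operatorname{Cap}\Omega=\operatorname{Cap}(N\Omega)$. Brownian scaling gives
$$w_N(\Omega)=N^{p+2-d}\,\mathbb EF(M_\lambda)=N^{p+2-d}\lambda\,\mathbb Eb(M_\lambda+1).$$
So Step 4 says that
$$\lambda^\alpha\,\mathbb Eb(M_\lambda+1)\longrightarrow\ell:=c|\Omega|(\operatorname{Cap}\Omega)^{\alpha-1}.$$
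Fix $\varepsilon\in(0,1)$ and write $M^\pm=M_{(1\pm\varepsilon)n}$. By monotonicity,
$$\mathbb Eb(M^++1)-b(1)\,\mathbb P(M^+<n)\le b(n)\le\frac{\mathbb Eb(M^-+1)}{\mathbb P(M^-<n)}.$$
Here $\mathbb P(M^+<n)$ is exponentially small in $n$, and $\mathbb P(M^-<n)\to1$. Multiply by $n^\alpha$, let $n\to\infty$, and then let $\varepsilon\to0$. This gives $n^\alpha b(n)\to\ell$, which is (a).

The proof of Theorem 1 is complete. ∎

## 5. Supplement: the torus bound is sharp

Let $c'=\liminf N^{-d}\,\mathbb EW_{\mathbb T_N}(\mu_N)$, so that $c'\le c$. To prove Theorem 2 we must show that $c\le c'$.

We first extract a stationary coupling, in the spirit of [HS, HW], using the shift-coupling description of such couplings [LT]. We then cut it off inside a cube, as is done in homogenization and, for $p=2$, in [HGT]. Write $\tau_y\nu=\nu(\cdot+y)$.

**Step 1: a stationary coupling of cost at most $c'$.** Choose measurably an optimal plan between $\mu_N$ and Lebesgue measure on $\mathbb T_N$ [V, Corollary 5.22]. Given $\mu_N$, sample $(X,X')$ from the normalized plan. Let $Z_N\in\mathbb R^d$ be a shortest vector with $X=X'+Z_N$, and let $\nu_N=\tau_{X'}\mu_N$, extended periodically.

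The point $X'$ is uniform and independent of $\mu_N$, so $\nu_N$ has the law of $\mu_N$. Also $\mathbb E|Z_N|^p=N^{-d}\,\mathbb EW_{\mathbb T_N}(\mu_N)$. By Lemma 4 and tightness, along a subsequence $(\nu_N,Z_N)$ converges in law to a pair $(\mathcal I,Z)$ with $\mathbb E|Z|^p\le c'$.

Let $\psi\in C_c(\mathbb R^d)$, and let $\Phi$ be a bounded continuous function of a measure. We have $\tau_{Z_N}\nu_N=\tau_X\mu_N$, and $X$ has conditional law $N^{-d}\mu_N$. Substituting $y=X-x$ and using periodicity, then stationarity,
$$\mathbb E\int\psi(x)\,\Phi(\tau_{Z_N-x}\nu_N)\,dx
=N^{-d}\int_{\mathbb T_N}\mathbb E\big[(\tau_y\mu_N)(\psi)\,\Phi(\tau_y\mu_N)\big]dy
=\mathbb E[\mu_N(\psi)\Phi(\mu_N)].$$
By Lemma 3, $\mu_N(\psi)$ is uniformly integrable. Passing to the limit gives
$$\mathbb E\int\psi(x)\,\Phi(\tau_{Z-x}\mathcal I)\,dx=\mathbb E[\mathcal I(\psi)\Phi(\mathcal I)].\tag{11}$$

Let $K(\mathcal I,dz)$ be the conditional law of $Z$ given $\mathcal I$, and put $K_y=K(\tau_y\mathcal I,\cdot)$. Let $\Pi$ be the image of $dy\,K_y(dz)$ under $(y,z)\mapsto(y+z,y)$. Its second marginal is Lebesgue measure. By stationarity,
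$$\mathbb E\Big[\Phi(\mathcal I)\int\psi(x)\,\Pi(dx,dy)\Big]=\int\mathbb E\big[\Phi(\tau_{-y}\mathcal I)\,\psi(y+Z)\big]\,dy,$$
which is the left side of (11). Since $\Pi$ is a function of $\mathcal I$ and $\Phi,\psi$ are arbitrary, the first marginal of $\Pi$ is $\mathcal I$ almost surely.

The law of $\mathcal I$ is invariant under the reflection $\nu\mapsto\check\nu=\nu(-\,\cdot)$. So the kernel $K(\check\nu,-dz)$ also defines a coupling of $\mathcal I$ with Lebesgue measure, of the same cost. Averaging the two kernels, we may assume that the law $\mathbb EK_0$ of $Z$ is symmetric.

**Step 2: ergodicity.** Let $f_1,f_2\in C_c$ be nonpositive with $\delta(f_i)\le\frac14$. Apply (4) to $f_1+f_2(\cdot-y)$ and expand $m$ in its Neumann series, which converges uniformly in $y$. Each term involving both functions tends to zero as $|y|\to\infty$, because $G$ vanishes at infinity. Hence
$$\operatorname{Cov}\big(e^{\mathcal I(f_1)},\,e^{(\tau_y\mathcal I)(f_2)}\big)\to0.$$
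By uniqueness of Laplace functionals, these exponentials span a dense subspace of $L^2(\sigma(\mathcal I))$. So $\mathcal I$ is mixing.

If $p\ge1$, the field $v(y)=\int z\,K_y(dz)$ is therefore stationary and ergodic. It lies in $L^p(\mathbb P)$ and has mean $\mathbb EZ=0$. By the mean ergodic theorem,
$$\|\langle v\rangle_R\|_{L^p(\mathbb P)}\to0\quad\text{as the side of the cube $R$ tends to infinity.}\tag{12}$$

**Step 3: cutting off.** Fix $L\ge1$ and $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$. Now let $N=2^nL$ with $n\to\infty$, and put $\eta_N=\eta(\cdot/N)$. We move $\mathcal I|_{Q_N}$ in two parts.

The plan $\eta_N(x)\Pi(dx,dy)$ sends $\eta_N\mathcal I$ to the density
$$\rho_1(y)=\int\eta_N(y+z)\,K_y(dz),$$
at expected cost at most $c'N^d$. Any mass that lands outside $Q_N$ has travelled at least $\varepsilon N$, where $\varepsilon=\operatorname{dist}(\operatorname{supp}\eta,\partial Q_1)$. Spread that mass uniformly over $Q_N$ instead. The extra expected cost is at most
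$$C_\eta N^d\,\mathbb E\big[|Z|^p;\,|Z|\ge\varepsilon N\big]=o(N^d).$$

Send the rest, $(1-\eta_N)\mathcal I|_{Q_N}$, to its average $\rho_2$ over the grid cubes of side $r_n=L$. The expected cost is at most $CL^pN^d\int_{Q_1}(1-\eta)$.

We have reached the density $\rho_1+\rho_2$ plus a nonnegative constant. Adding such a constant does not increase $W_{Q_N}$. So the triangle inequality and (7) give
$$a_N^{1/q}\le\Big(c'+CL^p\int_{Q_1}(1-\eta)+o(1)\Big)^{1/q}+C\sum_{i=1}^3\Sigma(\xi_i).\tag{13}$$
Here $C$ does not depend on $\eta$, and we have split $\rho_1+\rho_2-1$ on $Q_N$ into
$$\xi_1=[(1-\eta_N)(\mathcal I-dx)]_n,\qquad\xi_2=\eta_N-[\eta_N]_n,\qquad\xi_3=\rho_1-\eta_N,$$
each extended by zero outside $Q_N$.

**Step 4: the errors.** Lemma 3 gives $\|\langle\xi_1\rangle_R\|_{L^q(\mathbb P)}\le C\max(r_k,L)^{-\beta}$ for $R\in\mathcal R_k$. As in (8), $\Sigma(\xi_1)\le CL^{s-\beta}$, uniformly in $\eta$.

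The function $\xi_2$ is bounded by $C_\eta L/N$ and has average zero on grid cubes of side at least $L$. So $\Sigma(\xi_2)\le C_\eta L^{1+s}/N\to0$.

For $\xi_3$, we use the trivial bound
$$\Sigma(\xi)\le CN^s\sup_y\|\xi(y)\|_{L^q(\mathbb P)}.\tag{14}$$
If $p<1$, it gives $\Sigma(\xi_3)\le C_\eta\,\mathbb E\min(N^p,N^{p-1}|Z|)$. The integrand is at most $|Z|^p$, so this tends to zero by dominated convergence.

If $p\ge1$, Taylor's formula gives, on $Q_N$,
$$\xi_3(y)=\frac1N\nabla\eta(y/N)\cdot v(y)+\zeta(y),\qquad
\|\zeta(y)\|_{L^p(\mathbb P)}\le\frac{C_\eta}N\big\||Z|\min(1,|Z|/N)\big\|_{L^p(\mathbb P)}.$$
The last norm tends to zero, so $\Sigma(\zeta)\to0$ by (14). The first term contributes
$$\sum_{k\ge0}2^{-k}\max_{R\in\mathcal R_k,\,R\subset Q_N}\big\|\langle\nabla\eta(\cdot/N)\cdot v\rangle_R\big\|_{L^p(\mathbb P)}.$$
Each maximum is at most $C_\eta\|Z\|_{L^p(\mathbb P)}$. For fixed $k$ it tends to zero by (12), after approximating $\nabla\eta$ uniformly by dyadic step functions. Thus $\Sigma(\xi_3)\to0$ in this case too.

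Letting $n\to\infty$ in (13), we obtain
$$c^{1/q}\le\Big(c'+CL^p\int_{Q_1}(1-\eta)\Big)^{1/q}+CL^{s-\beta}.$$
Let $\eta\uparrow1$ on $Q_1$, and then let $L\to\infty$. This gives $c\le c'$ and proves Theorem 2. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BB] F. Barthe, C. Bordenave, Combinatorial optimization over two random point sets, *Séminaire de Probabilités XLV*, Springer, 2013.

[GT] M. Goldman, D. Trevisan, Convergence of asymptotic costs for random Euclidean matching problems, *Probab. Math. Phys.* 2 (2021).

[HGT] M. Huesmann, M. Goldman, D. Trevisan, Asymptotics for random quadratic transportation costs, arXiv:2409.08612.

[HMT] M. Huesmann, F. Mattesini, D. Trevisan, Wasserstein asymptotics for the empirical measure of fractional Brownian motion on a flat torus, *Stochastic Process. Appl.* 155 (2023).

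[HS] M. Huesmann, K.-T. Sturm, Optimal transport from Lebesgue to Poisson, arXiv:1012.3845.

[HW] M. Huesmann, A. Wachtel, Asymptotic transportation cost of the optimal matching subject to different boundary conditions, arXiv:2611.17066.

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[LT] G. Last, H. Thorisson, Invariant transports of stationary random measures and mass-stationarity, *Ann. Probab.* 37 (2009).

[MT] M. Mariani, D. Trevisan, Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements, arXiv:2307.10325.

[NB] J. Niles-Weed, Q. Berthet, Minimax estimation of smooth densities in Wasserstein distance, arXiv:1902.01778.

[P] R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localisation of Wasserstein distance, arXiv:1104.4631.

[S] A.-S. Sznitman, On scaling limits and Brownian interlacements, arXiv:1209.4531.

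[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[W] D. Windisch, Random walk on a discrete torus and random interlacements, *Electron. Commun. Probab.* 13 (2008), 140–150.

[WZ] F.-Y. Wang, J.-X. Zhu, Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds, arXiv:1906.03422.
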